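\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\SSp}{SS}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Zeros of Casselman coefficients]{Zeros of Casselman coefficients,
motivic Chern classes, and singular supports of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann and Su proved that a transition coefficient to
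Casselman's basis equals a prescribed product of Gindikin--Karpelevich factors
exactly at the smooth points of a Schubert variety. We study the factors one at
a time, at arbitrary points. In every Lie type we show that the coefficient, as
a polynomial in $q^{-1}$, can have no other linear factors, and that it splits
only at smooth points. In types $A$ and $D$ we determine all the
Gindikin--Karpelevich factors of the coefficients of the Kazhdan--Lusztig basis.
The factor of a root is present if and only if two Kazhdan--Lusztig polynomials
agree, if and only if the root covector lies outside the singular support of the
intersection complex. One implication remains open in type $E$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a complex semisimple group, with opposite Borel subgroups $B,B^-$,
torus $T=B\cap B^-$ and Weyl group $W$. In $X=G/B$ consider the fixed points
$e_w$, the cells $X(w)^\circ=Be_w$ and $Y(w)^\circ=B^-e_w$, and the Schubert
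varieties $Y(w)=\overline{Y(w)^\circ}$. Aluffi, Mihalcea, Sch\"urmann and Su
\cite{AMSS} expressed the transition from the standard basis to Casselman's
basis, for the Langlands dual $p$-adic group, through motivic Chern classes. The
coefficients are
\[
a_{x,w}=\left(\frac{\MC_y(Y(x)^\circ)|_w}{\MC_y(Y(w)^\circ)|_w}\right)^{\!\vee},
\qquad m_{u,w}=\sum_{u\le x\le w}a_{x,w},
\]
where $\vee$ inverts $y$ and the characters of $T$. Put $t=-y^{-1}$; this
corresponds to $q^{-1}$, for $q$ the size of the residue field. The coefficients
lie in $\bbK[t]$, where $\bbK$ is the field generated over $\bbC$ by the
$e^\alpha$, for $\alpha$ a root. Write
\[
c_\alpha=\frac{1-te^\alpha}{1-e^\alpha},\qquad
S(u,w)=\{\alpha>0: u\le s_\alpha w<w\}.
\]
The conjecture of Bump, Nakasuji and Naruse \cite{BN11,BN19,NN}, proved in
\cite[Theorem~1.3]{AMSS}, states that for $u\le w$,
\begin{equation}\label{E:BNN}
m_{u,w}=\prod_{\alpha\in S(u,w)}c_\alpha
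\quad\Longleftrightarrow\quad Y(u)\text{ is smooth at }e_w.
\end{equation}
This leaves two questions at a singular point. Can the coefficient split in
some other way? And which of the factors $c_\alpha$ survive?

\subsection{Statement of results}
Our first result answers the first question.

\begin{theorem}\label{T:roots}
Let $G$ be of any type and let $u\le w$. The polynomial $m_{u,w}\in\bbK[t]$ has
degree $\ell(w)-\ell(u)$. Each of its roots in $\bbK$ is simple, and equals
$e^{-\alpha}$ for some $\alpha\in S(u,w)$. It splits into linear factors over
$\bbK$ if and only if $Y(u)$ is smooth at $e_w$.
\end{theorem}

For the second question we replace the constant sheaf on $Y(u)$ by the
intersection complex $\IC_u$. Let $Q_{u,x}=P_{w_0x,w_0u}$ be the
Kazhdan--Lusztig polynomial which records its stalk at $e_x$, and set
\[
k_{u,w}=\sum_{u\le x\le w}Q_{u,x}(t)\,a_{x,w}.
\]
The underlying $K$-theory classes were studied by Lenart, Su, Zainoulline and
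Zhong \cite{LSZZ}. If $Y(u)$ is rationally smooth at $e_w$, then
$k_{u,w}=m_{u,w}$. For $\alpha>0$ with $s_\alpha w<w$, let
$\xi_{w,\alpha}\in T^*_{e_w}X$ be a nonzero covector of weight $-\alpha$. We
write $\SSp$ for the singular support.

\begin{theorem}\label{T:main}
Let $u\le w$, let $\alpha\in S(u,w)$, and fix a real number $q>1$. Consider the
following statements.
\begin{enumerate}
\item[(a)] The factor $c_\alpha$ divides $k_{u,w}$ in $\bbK[t]$.
\item[(b)] The function $k_{u,w}|_{t=1/q}$ vanishes on the hypersurface
$e^\alpha=q$.
\item[(c)] $Q_{u,w}=Q_{u,s_\alpha w}$.
\item[(d)] $\xi_{w,\alpha}\notin\SSp(\IC_u)$.
\end{enumerate}
In every type, \textup{(d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c)}. If
the simple factors of $G$ have type $A$ or $D$, the four statements are
equivalent.
\end{theorem}

In types $A$ and $D$, the product formula in \eqref{E:BNN} is the case
$Q_{u,w}=1$. Indeed, (c) then holds for all of $S(u,w)$, a set with at least
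$\ell(w)-\ell(u)$ elements by Deodhar's inequality, and both sides of the
formula equal $1$ at $t=1$. Thus in these types we obtain the product formula
from the Kazhdan--Lusztig hypothesis of \cite{BN19} without using Peterson's
theorem that rational smoothness implies smoothness.

The implication (c)$\Rightarrow$(a) fails in type $B_2$ (Example~\ref{X:B2}).
We do not know whether (c) implies (a) or (d) in types $E_6,E_7,E_8$. Nor do we
decide which $c_\alpha$ divide $m_{u,w}$ when $m_{u,w}\ne k_{u,w}$.

\subsection{Application to Casselman's problem}
Use the notation of \cite[\S10]{AMSS} for the split $p$-adic group dual to $G$:
$\varphi_x$ is the standard basis of the Iwahori invariants of the principal
series $I(\tau)$, and $\mathcal A_w$ are the intertwiners. The vectors
$\kappa_u=\sum_xQ_{u,x}(q^{-1})\varphi_x$ form a Kazhdan--Lusztig basis. Their
coordinates in Casselman's basis are $\mathcal A_w(\kappa_u)(1)$.

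\begin{corol}\label{C:padic}
Assume that the simple factors of $G$ have type $A$ or $D$, and let
$\alpha\in S(u,w)$. Over any one nonarchimedean local field,
$\mathcal A_w(\kappa_u)(1)$ vanishes for all regular $\tau$ with
$e^\alpha(\tau)=q$ if and only if $Q_{u,w}=Q_{u,s_\alpha w}$.
\end{corol}

Most of the work goes into (c)$\Rightarrow$(d). We move covectors along
$T$-stable curves, in the spirit of Peterson's translation of tangent spaces
\cite{CK}, and compare with subsystems of rank two, an idea found in work of
Dyer \cite{Dy} and of Billey and Braden \cite{BB}. This handles the curves which
do not make an obtuse angle with $\alpha$. The remaining directions are treated
by vanishing cycles. Taking limits of motivic Chern classes along cocharacters
is a technique of Weber; see \cite{FRW}.

\section{The transition coefficients and their rational roots}
In this section we prove Theorem~\ref{T:roots}. Put
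\[
h=1-t,\qquad g_\beta=\frac{e^\beta}{1-e^\beta},\qquad
\Psi(w)=\{\beta>0:w^{-1}\beta<0\},
\]
so that $c_\beta=1+hg_\beta$. For a regular cocharacter $\mu$, let $\lim_\mu$
be the limit along $\tau\mu(z)$ as $z\to\infty$. It sends $(g_\beta,c_\beta)$
to $(-1,t)$ if $\langle\beta,\mu\rangle>0$, and to $(0,1)$ otherwise.

The next lemma rests on the Yang--Baxter formula of Nakasuji and Naruse
\cite{NN}, which we rederive to fix conventions.

\begin{lemma}\label{L:YB}
The coefficient $a_{x,w}$ is a polynomial over $\bbZ[t]$ in the $g_\beta$,
$\beta\in\Psi(w)$, of degree at most one in each. For $u\le w$, the degree of
$m_{u,w}$ in $t$ is $\ell(w)-\ell(u)$, and
\begin{equation}\label{E:first}
m_{u,w}\equiv1+h\sum_{\beta\in S(u,w)}g_\beta\pmod{h^2}.
\end{equation}
The limit $\lim_\mu m_{u,w}$ equals $1$ for $\mu$ antidominant, and it is a
monic polynomial in $\bbZ[t]$ for $\mu$ dominant.
\end{lemma}

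\begin{proof}
Let $s=s_i$ satisfy $ws<w$ and $xs>x$, and put $\gamma=-w\alpha_i$. The
recursion \cite[Proposition~7.2]{AMSS}, at the points $ws$ and $w$, gives
\begin{align*}
a_{xs,w}&=a_{x,ws}+h(1+g_\gamma)a_{xs,ws},\\
a_{x,w}&=hg_\gamma a_{xs,w}+c_\gamma c_{-\gamma}a_{xs,ws}
=hg_\gamma a_{x,ws}+t\,a_{xs,ws}.
\end{align*}
Here we used $c_\gamma c_{-\gamma}=t-h^2g_\gamma(1+g_\gamma)$. Take a reduced
word $w=s_{i_1}\cdots s_{i_\ell}$, with roots
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. In the Hecke algebra with
relations $T_i^2=hT_i+t$ we obtain
\begin{equation}\label{E:YB}
\sum_xa_{x,w}T_x=(T_{i_1}+hg_{\beta_1})\cdots(T_{i_\ell}+hg_{\beta_\ell}).
\end{equation}
This proves the first claim and gives the antidominant limit. Modulo $h^2$ the
product is $T_w+h\sum_jg_{\beta_j}T_{s_{\beta_j}w}$, whence \eqref{E:first}.

By induction, $\deg_ta_{x,w}\le\ell(w)-\ell(x)$. When all $g_\beta=-1$, the
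recursion is that of the polynomials $R_{x,w}(t)$ of \cite{KL}, which are monic
of degree $\ell(w)-\ell(x)$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:roots}]
Write $m=m_{u,w}$, a polynomial in $h$ with constant term $1$. A root in $\bbK$
amounts to a factorization
\[
m=(1+h\Gamma)\,m',\qquad 0\ne\Gamma\in\bbK,\quad m'\in1+h\bbK[h].
\]
Extend any valuation $\nu$ of $\bbK$ to $\bbK[h]$ by taking the minimum over
the coefficients. By Gauss's lemma,
\begin{equation}\label{E:gauss}
\nu(m)=\min(0,\nu(\Gamma))+\nu(m'),\qquad\nu(m')\le0.
\end{equation}
Hence, on the adjoint torus, $\Gamma$ has poles only along the irreducible
divisors $e^\beta=1$ with $\beta\in\Psi(w)$. Let $S'$ be the set of $\beta$ for
which there is a pole. Along such a divisor $\nu(m)\ge-1$, so $m'$ is regular
there. Comparing coefficients of $h$ with \eqref{E:first}, we find that
$S'\subseteq S(u,w)$ and that
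\[
\Gamma_0=\Gamma-\sum_{\beta\in S'}g_\beta
\]
is a Laurent polynomial.

Next apply \eqref{E:gauss} to the order of vanishing at infinity along a
regular cocharacter $\mu$. Since $\lim_\mu m$ exists, so do $\lim_\mu\Gamma$
and $\lim_\mu m'$. As $\mu$ is arbitrary, $\Gamma_0$ is constant. In the
antidominant limit $1+h\Gamma_0$ divides $1$, so $\Gamma_0=0$ and
$S'\neq\emptyset$. In the dominant limit $1-h|S'|$ divides a monic polynomial
in $\bbZ[t]$. Thus $1-1/|S'|$ is an algebraic integer, and $S'=\{\alpha\}$ for
some $\alpha$.

We conclude that $1+h\Gamma=c_\alpha$, with root $t=e^{-\alpha}$. This root is
simple because $m'$ is regular along $e^\alpha=1$. If $m$ splits, it is
therefore a product of distinct $c_\alpha$, and by \eqref{E:first} the product
runs over all of $S(u,w)$. The last assertion now follows from \eqref{E:BNN}.
\end{proof}

\section{Intersection complexes and divisibility}
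In this section $G$ has arbitrary type. We prove the implications
(b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) of Theorem~\ref{T:main}.

\subsection{Hyperbolic localization}
Normalize $\IC_u$ to be $\bbQ$ in degree $0$ on $Y(u)^\circ$. Call a complex
$F$ \emph{even} if it is a finite direct sum of complexes $\IC_u[-2j]$. Define
\[
F_x(t)=\sum_j\dim\mathcal H^{2j}(F)_{e_x}\,t^j,\qquad
\chi_F(x)=F_x(1),\qquad k_w(F)=\sum_xF_x(t)a_{x,w}.
\]
Thus $k_w(\IC_u)=k_{u,w}$. By the monotonicity theorem \cite{Ir},
\cite[Corollary~3.7]{BM}, the difference $F_w-F_x$ has nonnegative coefficients
for $x\le w$.

Suppose that a cocharacter $\lambda$ acts on a variety. Let $i$ be the inclusion
of the attracting set of a fixed component, and $p$ its projection to that
component. The \emph{hyperbolic localization} of $F$ is $F^\lambda=p_!i^*F$.
On $X$ we use the component $X_L=Le_w$, where $L=Z_G(\lambda)$. This is the flag
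variety of $L$, stratified by the orbits of $B^-\cap L$. We need the following
consequence of Braden's theorem \cite{Br}, stated in \cite[\S4]{BB}:
\begin{equation}\label{E:BB}
\text{if $F$ is even, then $F^\lambda$ is even and
$\chi_{F^\lambda}=\chi_F$ on $W_Lw$.}
\end{equation}

\begin{lemma}\label{L:limit}
Let $F$ be even and $\mu$ regular. Let $X_w^\mu$ be the attracting cell of
$e_w$, and $n$ the number of weights of $T_{e_w}Y(w)$ which are positive on
$\mu$. Then
\[
\lim\nolimits_\mu k_w(F)=t^{-n}\sum_j\dim H_c^{2j}(X_w^\mu,F)\,t^j.
\]
\end{lemma}

\begin{proof}
Both sides are additive in $F$, and the shift $[-2]$ multiplies both by $t$. By
the decomposition theorem and induction on the support, we may assume that
$F=\theta_*\bbQ_Z$, where $\theta:Z\to Y(u)$ is a Bott--Samelson resolution.
Then
\[
\sum_xF_x(-y)\MC_y(Y(x)^\circ)=\theta_*\lambda_y(T^*Z).
\]
Indeed, by \cite[Theorem~5.1]{AMSS} and the Hecke algebra description of the
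stalks of $F$, both sides are obtained from the class of a point by the same
product of operators $\mathfrak R_i+1$, with $\mathfrak R_i$ the
Demazure--Lusztig operators. The localization formula now gives
\[
k_w(F)=\Bigl(\prod_{\delta\in T_{e_w}Y(w)}c_\delta\Bigr)^{-1}
\sum_{z\in Z^T,\ \theta(z)=e_w}\ \prod_{\gamma\in T_zZ}c_\gamma,
\]
where the products run over weights, all of which are roots. The limit is
$t^{-n}\sum_zt^{n_z}$, with $n_z$ the dimension of the attracting cell of $z$.
These cells pave $\theta^{-1}(X_w^\mu)$, and the lemma follows by proper base
change.
\end{proof}

\begin{prop}\label{P:bc}
In Theorem~\ref{T:main}, \textup{(b)} implies \textup{(c)}.
\end{prop}

\begin{proof}
Let $F=\IC_u$. Choose $\lambda$ vanishing on $\pm\alpha$ and on no other root.
Then $X_L$ is the curve $C\cong\mathbb P^1$ joining $e_w$ to $e_{s_\alpha w}$.
By \eqref{E:BB}, $F^\lambda$ is a sum of even shifts of $\bbQ_C$ and
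$\bbQ_{e_w}$. Denote their graded multiplicities by
$A_1,A_0\in\bbZ_{\ge0}[t^{\pm1}]$. Then
$A_0(1)=Q_{u,w}(1)-Q_{u,s_\alpha w}(1)$.

For $\mu=N\lambda\mp\alpha^\vee$ with $N\gg0$, the cell $X_w^\mu$ is
$p^{-1}(e_w)$, respectively $p^{-1}(C\smallsetminus\{e_{s_\alpha w}\})$. The
integer $n$ is the same in both cases. By Lemma~\ref{L:limit}, the two limits
of $k_{u,w}$ are $t^{-n}(A_1+A_0)$ and $t^{-n}(tA_1+A_0)$. Since $k_{u,w}$ has
degree at most one in $g_\alpha$, these values determine
\[
\lim_{z\to\infty}k_{u,w}(\tau\lambda(z))=t^{-n}\bigl(A_1c_\alpha(\tau)+A_0\bigr).
\]
Take $t=1/q$ and $e^\alpha(\tau)=q$. Then (b) gives $A_0(1/q)=0$, so $A_0=0$.
The polynomials in (c) thus agree at $1$, and by monotonicity they are equal.
\end{proof}

\subsection{Singular support}
The relation between Hodge modules and the $K$-theory of $T^*X$ used next goes
back to Tanisaki \cite{Ta}.

\begin{prop}\label{P:da}
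In Theorem~\ref{T:main}, \textup{(d)} implies \textup{(a)}.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the filtered $\mathcal D$-module underlying the equivariant
intersection Hodge module of $Y(u)$. Its Hodge--Chern class
$M=\sum_j(-y)^j[\gr_{-j}\mathrm{DR}(\mathcal M)]$ equals
$\sum_xQ_{u,x}(-y)\MC_y(Y(x)^\circ)$, up to a sign and a power of $y$; see
\cite{Ta,LSZZ}.

Consider the affine chart $wB^-B/B$, with coordinates $z_\delta$ indexed by the
weights $\delta$ of $T_{e_w}X$. On it, $\gr\mathcal M$ is a finitely generated
multigraded module over $\bbC[z_\delta,\partial_\delta]$, with support
$\SSp(\IC_u)$. Record the filtration degree by $t$, so that $z_\delta$ has
character $e^{-\delta}$ and $\partial_\delta$ has character $te^\delta$. Choose
a finite multigraded free resolution, and let $K$ be the alternating sum of the
characters of its generators. Taking the character of $M$ on the chart, we get,
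up to a signed monomial,
\[
\frac{M|_w}{\prod_\delta(1-e^{-\delta})}
=\prod_\delta(1+ye^{-\delta})\cdot
\frac{K}{\prod_\delta(1-e^{-\delta})(1-te^\delta)}.
\]
Since $1+ye^{-\delta}=ye^{-\delta}(1-te^\delta)$, it follows that $M|_w$ is $K$
times a unit.

The subgroup $te^\alpha=1$ of $T\times\bbC^*$ fixes the point $\xi_{w,\alpha}$.
By (d), the fiber of the resolution at this point is an exact complex of
representations of that subgroup. Hence $K$ vanishes on the subgroup, and
$1-te^\alpha$ divides both $M|_w$ and $(M|_w)^\vee$. Finally,
\[
(\MC_y(Y(w)^\circ)|_w)^\vee
=\prod_{\delta<0}(1-te^\delta)\prod_{\delta>0}(1-e^\delta)
\]
is prime to $1-te^\alpha$. This proves (a).
\end{proof}

\section{Root covectors in types $A$ and $D$}
The goal of this section is the following result.

\begin{theorem}\label{T:SS}
Let $G$ be reductive, with simple factors of type $A$ or $D$. Let $F$ be even
and $\alpha\in\Psi(w)$. If $\chi_F(w)=\chi_F(s_\alpha w)$, then
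$\xi_{w,\alpha}\notin\SSp(F)$.
\end{theorem}

Fix a counterexample with minimal semisimple rank, and then with minimal
$\ell(w)$. By monotonicity every summand of $F$ satisfies the hypothesis, so we
may take $F=\IC_u$. Here $u\le w$, hence $u\le s_\alpha w$. For a product of
groups, $\IC_u$ is an external product, and the factor containing $\alpha$ is
again a counterexample. The statement is clear in rank one. Since it depends
only on the adjoint group, we may assume that $G=\mathrm{GL}_n$ with $n\ge3$,
or $G=\mathrm{SO}_{2n}$ with $n\ge4$.

Normalize the roots by $(\beta,\beta)=2$, and write $E_\beta$ and $U_\beta$ for
root vectors and root subgroups. An invariant form $\langle\ ,\ \rangle$
identifies each cotangent space of $X$ with a subspace of $\mathfrak g$. Then
$\xi_{w,\alpha}=E_{-\alpha}$. By $B^-$-equivariance, all covectors in $\SSp(F)$
lie in $\mathfrak n^-=(\mathfrak b^-)^\perp$.

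\subsection{Vanishing cycles}
We use two general results, for a constructible complex $F$ and a regular
function $f$ on a smooth variety.
\begin{enumerate}
\item[(V1)] The union over $c\in\bbC$ of the closed supports of the vanishing
cycles $\phi_{f-c}F$ is $\{p:df_p\in\SSp(F)\}$ \cite[\S4]{Ma}.
\item[(V2)] If $F$ is equivariant and $f$ is invariant under a cocharacter
$\lambda$, then $(\phi_fF)^\lambda\cong\phi_f(F^\lambda)$. This is due to
Richarz \cite{Ri}; see \cite{De} for the complex topology.
\end{enumerate}

Let $\Phi=\{\delta:w^{-1}\delta<0\}$, let $U_\Phi$ be the unipotent group with
these roots, and let $\Omega=U_\Phi e_w$. There is a $T$-equivariant
decomposition
\[
\Omega\cong(U_\Phi\cap B^-)\times X(w)^\circ,
\]
and $F|_\Omega$ is pulled back from the second factor. Write the points of
$X(w)^\circ$ as $\exp(\sum_{\beta\in\Psi(w)}z_\beta E_\beta)e_w$. Let $f$ be
the pull-back of $z_\alpha$ to $\Omega$, scaled so that
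$df_{e_w}=E_{-\alpha}$. Then $\phi_fF$ is the pull-back of a complex $\phi$ on
$X(w)^\circ$, which is equivariant under $\ker\alpha$.

Covectors in $\SSp(F)$ annihilate the vector fields of $T$, and $f$ has nonzero
weight. Hence $f(p)=0$ whenever $df_p\in\SSp(F)$. By (V1), the support of
$\phi$ is the closed $T$-stable set
\[
\Sigma=\{p\in X(w)^\circ:df_p\in\SSp(F)\}.
\]
It contains $e_w$. We will reach a contradiction by proving that $\phi=0$.

\begin{lemma}\label{L:hyp}
If $\lambda$ is a noncentral cocharacter with
$\langle\alpha,\lambda\rangle=0$, then $\phi^\lambda=0$.
\end{lemma}

\begin{proof}
By \eqref{E:BB} and the minimality of the rank, Theorem~\ref{T:SS} applies to
$F^\lambda$ on $X_L$. So the set of $p\in\Omega\cap X_L$ at which the
differential of $f|_{X_L}$ lies in $\SSp(F^\lambda)$ misses $e_w$. This set is
closed and $T$-stable, hence empty. Now apply (V1) and (V2).
\end{proof}

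\begin{lemma}\label{L:one}
Let $\lambda$ act on $Z\times\bbA^1\times\bbA^r$, trivially on the variety $Z$,
with weight $\pm1$ on $\bbA^1$, and linearly on $\bbA^r$. Let $\mathcal G$ be an
equivariant complex whose cohomology sheaves are locally constant along
$\bbA^r$. If $\mathcal G^\lambda=\mathcal G^{-\lambda}=0$, then $\mathcal G=0$.
\end{lemma}

\begin{proof}
The complex is pulled back from $Z\times\bbA^1$. This pull-back only shifts the
hyperbolic localizations, so we may take $r=0$. One of the two localizations is
the restriction to $Z\times\{0\}$. As it vanishes, $\mathcal G$ is the extension
by zero of $\mathcal G_1\boxtimes\bbQ_{\bbC^*}$, where $\mathcal G_1$ is the
restriction to $Z\times\{1\}$. The other localization is then
$\mathcal G_1\otimes H_c^*(\bbC^*)$, so $\mathcal G_1=0$.
\end{proof}

\subsection{Reduction to obtuse roots}
Define
\[
\Theta=\{\beta\in\Psi(w):(\beta,\alpha)=-1\},\qquad
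V=\exp\Bigl(\bigoplus_{\beta\in\Theta}\bbC E_\beta\Bigr)e_w.
\]
The $E_\beta$ with $\beta\in\Theta$ commute with each other and with
$E_{-\alpha}$.

If $L$ has semisimple rank two, all Schubert varieties in $X_L$ are smooth.
Let $\preceq$ denote the Bruhat order of $X_L$ on the coset $W_Lw$. By
\eqref{E:BB} there are integers $n_z\ge0$ such that
\begin{equation}\label{E:rank2}
\chi_F(x)=\sum_{z\preceq x}n_z\qquad(x\in W_Lw).
\end{equation}
If $\alpha$ is a root of $L$, our hypothesis says that every $z\preceq w$ with
$n_z>0$ satisfies $z\preceq s_\alpha w$.

\begin{lemma}\label{L:V}
We have $\Sigma\subseteq V$.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ contains the $z_\beta$-axis; necessarily
$\beta\neq\alpha$. We claim that $\beta\in\Theta$. A nonzero point $p$ of the
axis is carried to $e_{s_\beta w}$ by an element of
$U_{-\beta}\subseteq B^-$. This element carries $df_p$ to a nonzero covector in
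$\SSp(F)$, of weight $-\alpha$ under $(\ker\beta)^\circ$. The fiber of $\SSp(F)$
at $e_{s_\beta w}$ is closed, conic and $T$-stable. It therefore contains
$\xi_{s_\beta w,\gamma}$ for some
$\gamma\in\Psi(s_\beta w)\cap(\alpha+\bbQ\beta)$. By the minimality of
$\ell(w)$,
\[
\chi_F(s_\beta w)>\chi_F(s_\gamma s_\beta w).
\]
Apply \eqref{E:rank2} to the Levi subgroup spanned by $\alpha,\beta$. We find
$z$ with
\begin{equation}\label{E:z}
n_z>0,\qquad z\preceq s_\alpha w,\qquad z\preceq s_\beta w,\qquad
z\not\preceq s_\gamma s_\beta w.
\end{equation}
In particular, $z$ is not the least element of the coset.

If $w$ has length two in the coset, then $s_\alpha w$ and $s_\beta w$ are
distinct elements of length one, contradicting \eqref{E:z}. So $L$ has type
$A_2$ and $w$ is the greatest element. Neither $\alpha$ nor $\beta$ is the
highest root of $L$, since the reflection in that root sends $w$ to the least
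element. Thus $(\alpha,\beta)=-1$, proving the claim.

Now let $p\in\Sigma$, and consider the pointed cone generated by the $\delta$
with $z_\delta(p)\ne0$. If $\beta$ spans an extremal ray, then $\overline{Tp}$
contains the $z_\beta$-axis, so $\beta\in\Theta$. Every root in the cone thus
has negative inner product with $\alpha$. Hence $p\in V$.
\end{proof}

The roots having inner product $-1$ with $\alpha$ come in pairs
$\{\beta,-\alpha-\beta\}$. Each pair contains at most one positive root, and at
most one root of $\Phi$.

Use the standard coordinates $\varepsilon_1,\dots,\varepsilon_n$. For each
index $k$ not occurring in $\alpha$, let $\Theta_k\subseteq\Theta$ consist of
the roots which involve $\varepsilon_k$. The cocharacter $\varepsilon_k^\vee$
acts on $V$ with weights $\pm1$ on $\Theta_k$, and with weight $0$ elsewhere.
If $\Theta_k=\emptyset$, then $\phi=0$ by Lemma~\ref{L:hyp}. If
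$|\Theta_k|=1$, then $\phi=0$ by Lemmas~\ref{L:hyp} and~\ref{L:one}. In type
$A$ only one pair involves $\varepsilon_k$, so there is no counterexample of
type $A$.

\subsection{Type $D$}
Here two pairs involve each $\varepsilon_k$, and we may assume that $\Theta$
meets every pair. Consequently
\begin{equation}\label{E:Theta}
\Theta=\{\beta>0:(\beta,\alpha)=-1\}=\{\beta\in\Phi:(\beta,\alpha)=-1\}.
\end{equation}
A decomposition $\alpha=\gamma_1+\gamma_2$ into positive roots, or into roots
of $\Phi$, would give a pair $\{-\gamma_1,-\gamma_2\}$ missing $\Theta$. So
$\alpha$ is a simple root, and it is also simple in the positive system $\Phi$.
It follows that $f$ is an additive character of $U_\Phi\cong\Omega$, and
\begin{equation}\label{E:df}
df_{ge_w}=\Ad(g)E_{-\alpha}\qquad(g\in U_\Phi).
\end{equation}
In particular $df=E_{-\alpha}$ along $V$. Let $P\supseteq B^-$ be the
stabilizer of $Y(u)$.

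\begin{lemma}\label{L:flow}
Let $\delta$ be a root of $P$ with $(\delta,\alpha)\le0$ and $U_\delta V=V$.
Then the cohomology sheaves of $\phi$ are locally constant along the
$U_\delta$-orbits in $V$.
\end{lemma}

\begin{proof}
By \eqref{E:df}, $df$ is a morphism from $\Omega$ to the smooth orbit
$O=\Ad(U_\Phi)E_{-\alpha}$. The tangent space of $O$ at $E_{-\alpha}$ is
spanned by $\alpha^\vee$ and the $E_{\gamma-\alpha}$, for $\gamma\in\Phi$ with
$(\gamma,\alpha)=1$. Since $\alpha$ is simple in $\Phi$, these roots
$\gamma-\alpha$ lie in $\Phi$, and by \eqref{E:Theta} they are positive. So the
tangent space meets $\mathfrak n^-$ trivially.

Therefore, for a basis $Y_j$ of $\mathfrak b^-$, the functions
$\langle\,\cdot\,,Y_j\rangle$ generate the maximal ideal $\mathfrak m$ of the
local ring of $O$ at $E_{-\alpha}$. Since $[E_\delta,E_{-\alpha}]=0$, the
function $\langle\,\cdot\,,E_\delta\rangle$ lies in $\mathfrak m^2$. Write it as
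$\sum_jr_j\langle\,\cdot\,,Y_j\rangle$ with $r_j\in\mathfrak m$.

The vector field $E_\delta-\sum_j(r_j\circ df)Y_j$ is defined near $V$ in
$\Omega$. It kills $f$, it is tangent to the $P$-orbits, and it equals
$E_\delta$ on $V$. Since $F$ is constructible with respect to the $P$-orbits,
the local flow of this field preserves $F$ as well as $f$. Hence it preserves
$\phi_fF$.
\end{proof}

Number the simple roots as $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for
$i<n$, and $\alpha_n=\varepsilon_{n-1}+\varepsilon_n$. After a diagram
automorphism, $\alpha=\alpha_a$ with $a<n$. Then
\begin{equation}\label{E:list}
\Theta_k=
\begin{cases}
\{\varepsilon_k-\varepsilon_a,\ \varepsilon_k+\varepsilon_{a+1}\}&\text{if }k<a,\\
\{\varepsilon_{a+1}-\varepsilon_k,\ \varepsilon_{a+1}+\varepsilon_k\}&\text{if }k>a+1.
\end{cases}
\end{equation}

\begin{lemma}\label{L:two}
Let $\alpha_i$ involve neither $\varepsilon_a$ nor $\varepsilon_{a+1}$. If
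$\delta=\pm\alpha_i$ is a root of $P$ and $\delta\notin\Phi$, then $\phi=0$.
\end{lemma}

\begin{proof}
Let $H$ be the Heisenberg group generated by the $U_\gamma$ with
$(\gamma,\alpha)<0$. By \eqref{E:Theta}, $V=He_w$ is the quotient of $H$ by a
subgroup containing its center $U_{-\alpha}$. The group $U_\delta$ normalizes
$H$ and fixes $e_w$. So it acts linearly on $V$, through the adjoint action.

By \eqref{E:list}, there is $\beta\in\Theta_k$ with $\beta+\delta\in\Theta_l$,
where $k,l$ are the two indices in $\alpha_i$, in a suitable order. The element
$\exp(cE_\delta)$ fixes the coordinate $z_\beta$, because $\beta-\delta$ is not
a root. It adds $\pm cz_\beta$ to $z_{\beta+\delta}$. Hence, inside $V$,
\[
\{z_\beta\ne0\}\cong\{z_\beta\ne0,\ z_{\beta+\delta}=0\}\times U_\delta.
\]
On the first factor, $\varepsilon_l^\vee$ moves a single coordinate, with
weight $\pm1$. By Lemmas~\ref{L:hyp}, \ref{L:one} and~\ref{L:flow}, $\phi$
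vanishes on this open set. So $\phi$ is supported on the hyperplane
$z_\beta=0$. There $\varepsilon_k^\vee$ moves a single coordinate, and
Lemmas~\ref{L:hyp} and~\ref{L:one} give $\phi=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:SS}]
Since $u\ne w_0$, there is $i$ with $s_iu>u$. For any such $i$, both
$\pm\alpha_i$ are roots of $P$. We cannot have $i=a$, because $\SSp(F)$
annihilates the Lie algebra of $P$, whereas
$\langle E_{-\alpha},E_\alpha\rangle\neq0$.

If $(\alpha_i,\alpha)=-1$, then $\alpha_i\in\Theta_k$ for some $k$, and
$U_{\alpha_i}$ acts on $V$ by translating the coordinate $z_{\alpha_i}$.
Lemmas~\ref{L:hyp}, \ref{L:one} and~\ref{L:flow}, with
$\lambda=\varepsilon_k^\vee$, give $\phi=0$. If $\alpha_i$ involves neither
$\varepsilon_a$ nor $\varepsilon_{a+1}$, then Lemma~\ref{L:two} applies to one
of $\pm\alpha_i$.

In the remaining case, $a=n-1$ and $i=n$ is the only index with $s_iu>u$. Put
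$v=uw_0$ and $x=ww_0$. Then $s_n$ is the only left descent of $v$. For
$k\le n-3$ the root $-\alpha_k$ belongs to $P$, so by Lemma~\ref{L:two} we may
assume that $-\alpha_k\in\Phi$. This means that $s_1,\dots,s_{n-3}$ are all
left descents of $x$.

Let $\beta=\alpha_{n-2}\in\Theta_{n-2}$. We claim that $z_\beta$ vanishes on
$\Sigma$. Otherwise, since $\beta$ is simple, $\Sigma$ contains the
$z_\beta$-axis. Transport $df=E_{-\alpha}$ to $e_{s_\beta w}$ as in the proof
of Lemma~\ref{L:V}. The result is $E_{-\alpha}+cE_{-\alpha-\beta}$ with
$c\ne0$, so we may take $\gamma=\alpha+\beta$ in \eqref{E:z}. Then
$s_\gamma s_\beta w=s_\beta s_\alpha w$, and the only solution of \eqref{E:z}
is $z=s_\alpha s_\beta w$. Since $n_z>0$, we obtain $u\le s_\alpha s_\beta w$,
that is,
\[
s_{n-1}s_{n-2}x\le v.
\]
The left side has length $\ell(x)+2$, and $x$ has a reduced word beginning with
$s_{n-3}\cdots s_1$. Thus $s_{n-1}s_{n-2}\cdots s_1\le v$.

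On the other hand, $v$ is a minimal representative of a coset in
$\langle s_1,\dots,s_{n-1}\rangle\backslash W$. It lies below the longest such
representative, which has the reduced word
\[
(s_ns_{n-2}\cdots s_1)(s_{n-1}s_{n-2}\cdots s_2)(s_ns_{n-2}\cdots s_3)\cdots.
\]
In this word, the only $s_1$ precedes every $s_{n-1}$. This contradicts the
subword property, and proves the claim.

Thus $\phi$ is supported on a hyperplane of $V$ on which
$\varepsilon_{n-2}^\vee$ moves a single coordinate. By Lemmas~\ref{L:hyp}
and~\ref{L:one}, $\phi=0$. This contradiction completes the proof.
\end{proof}

\section{Proof of the main theorem and applications}
In this section we collect the results and give two examples.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Statement (a) implies (b) by specialization, since by Lemma~\ref{L:YB} the
poles of $k_{u,w}$ lie on the divisors $e^\beta=1$. The other implications are
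Propositions~\ref{P:bc} and~\ref{P:da} and Theorem~\ref{T:SS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:padic}]
By \cite[Theorem~10.2 and Corollary~10.4]{AMSS}, for regular $\tau$ the number
$\mathcal A_w(\varphi_x)(1)$ is the value of $a_{x,w}$ at $\tau$ and $t=1/q$.
Hence $\mathcal A_w(\kappa_u)(1)$ is the corresponding value of $k_{u,w}$.
Regular characters are dense in the hypersurface $e^\alpha=q$, so the claim is
the equivalence of (b) and (c).
\end{proof}

The singular support of $\IC_u$ can be reducible, even in type $A$ \cite{KS}.
Theorem~\ref{T:SS} restricts its components.

\begin{corol}
In types $A$ and $D$, if $\SSp(\IC_u)$ contains the conormal bundle of
$Y(w)^\circ$, then $Q_{u,x}\neq Q_{u,w}$ for every $x<w$.
\end{corol}

\begin{proof}
Choose $\alpha$ with $x\le s_\alpha w<w$. The conormal bundle contains
$\xi_{w,\alpha}$, so $Q_{u,x}(1)\le Q_{u,s_\alpha w}(1)<Q_{u,w}(1)$.
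\end{proof}

\begin{example}
Let $G=\mathrm{SL}_4$, $u=s_2$ and $w=w_0$. For $x\geq u$ we have
$Q_{u,x}=1+t$ if $x\ge3412$, and $Q_{u,x}=1$ otherwise. The set $S(u,w)$
consists of all six positive roots. By Theorem~\ref{T:main}, $c_\alpha$ divides
$k_{u,w}$ exactly for $\alpha=\alpha_1$ and $\alpha=\alpha_3$.
\end{example}

\begin{example}\label{X:B2}
In type $B_2$, with $\alpha_1$ long, let $u=s_1$ and $w=s_1s_2s_1$. The roots
of this word satisfy $2\beta_2=\beta_1+\beta_3$, and
$S(u,w)=\{\beta_1,\beta_3\}$. All nonzero Kazhdan--Lusztig polynomials in rank
two equal $1$, so (c) holds for both roots. By \eqref{E:YB},
\[
k_{u,w}=m_{u,w}=1+h(g_{\beta_1}+g_{\beta_3})
+h^2g_{\beta_2}(1+g_{\beta_1}+g_{\beta_3}).
\]
The coefficient of $h^2$ is $(1+e^{-\beta_2})g_{\beta_1}g_{\beta_3}$ rather
than $g_{\beta_1}g_{\beta_3}$. So neither $c_{\beta_1}$ nor $c_{\beta_3}$
divides $k_{u,w}$.
\end{example}

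\end{document}
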